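# REMOVING SINGULARITIES OF CR FUNCTIONS WITH DISCS IN GENERAL POSITION

Claude

*Autonomous unpublished manuscript*

Removable singularities of CR functions were first studied on hypersurfaces; see [CS], [J2], [KR]. Merker [M2] and Merker–Porten [MP1] carried the theory over to arbitrary codimension. This note gives a short proof of the principal results of [MP1], its Theorems 2 and 4.

Let $M$ be a locally embeddable CR manifold of class $C^{2,\alpha}$, $0<\alpha<1$, with CR dimension $m\ge1$, codimension $n\ge1$ and dimension $d=2m+n$. It is *globally minimal* if it is a single CR orbit, that is, if any two points are joined by a piecewise integral curve of $T^cM$. A closed set $\Phi\subset M$ is *$L^1$-removable* if every $f\in L^1_{loc}(M)$ which is CR on $M\setminus\Phi$ is CR on $M$. We write $H^\kappa$ for Hausdorff measure and $\mathcal H(\omega)$ for the holomorphic functions on $\omega$.

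**Theorem.** *Let $\Phi\subset M$ be closed, with $M$ and $M\setminus\Phi$ globally minimal. Then $\Phi$ is $L^1$-removable and $\mathcal W$-removable in each of the following cases:*

(i) *$H^{d-2}(\Phi)=0$;*

(ii) *$\Phi$ is a proper subset of a connected $C^2$ submanifold $N\subset M$ of codimension two;*

(iii) *$\Phi=N$ is such a submanifold and is generic at one point.*

*Remark.* Cases (ii) and (iii) are Theorem 4 (ii), (iii) of [MP1]. Case (i) contains its Theorems 2, 3 and 4 (i), in the stronger form reached later in [MP2], [MP3]. Removability in $L^p$, $p\ge1$, follows at once. The separate results of [MP1] on orbits, peak sets and hypoanalytic structures are not treated here.

*Remark.* Our proof of $\mathcal W$-removability uses global minimality of $M$ only. Our proof of $L^1$-removability in case (i) uses that of $M\setminus\Phi$ only.

*a. $\mathcal W$-removability.* This notion concerns generic $M\subset\mathbb C^{m+n}$. A *wedge attached to* an open set $U\subset M$ is a domain containing, at each $p\in U$, a local wedge with edge $M$ and direction $\eta(p)$. Here $\eta$ is a continuous section of the normal bundle, and direction $0$ means a full neighborhood. The set $\Phi$ is *$\mathcal W$-removable* if, for every wedge $\mathcal W_0$ attached to $M\setminus\Phi$, all of $\mathcal H(\mathcal W_0)$ extends to one wedge attached to $M$. Our extensions agree with the given functions on a subwedge of $\mathcal W_0$ attached to all of $M\setminus\Phi$.

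*b. Earlier proofs.* The proofs in [MP1], [MP2], [MP3] foliate a wedge by analytic discs (see also the survey [MP4]). The discs whose boundaries meet $\Phi$ create a new singular set inside the wedge, which needs a second removal theorem. In [MP1] this comes from the theorems of Trépreau and of Shiffman. In [MP2] it comes from an argument of Henkin–Tumanov type, and in [MP3] from Globevnik's deformations of discs. The $L^1$ statements also require an infinite sequence of deformations of $M$, controlled by Hardy space and Carleson estimates. Local extensions are glued by the edge-of-the-wedge theorem.

*c. The strategy.* We dispense with these steps, mainly through two observations.

First, the CR equations are the derivative, at radius zero, of a moment condition on small attached discs. It is enough to have that condition for almost every disc. This proves $L^1$-removability in case (i) without extending anything across $\Phi$.

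Second, if an arc of the boundary of a disc may move in a wedge, then the rest of the boundary can be moved in any direction while a given interior point stays fixed (Lemma 3.2). So *every* point of the new wedge lies on a disc avoiding $\Phi$, and no second singular set appears.

*d. Sources.* The exposed point and the disc touching it come from [MP1], and normal deformations of discs from Tumanov [Tu1]. Pushing $M$ into the wedge, contracting discs there, and using [BT] at generic points of $N$ come from [M2]. Dinh and Sarkis [DS] already varied discs through a fixed point, obtaining the necessary rank from a hypothesis on the Levi form. For Morera theorems on CR manifolds see [GS], [Tu3]. To our knowledge, the new points are the use of such an argument for $L^1$-removal, Lemma 3.2, and the way the latter is applied. No lemma of [MP1] is assumed.

Section 1 collects the tools. Section 2 contains the Morera argument, Section 3 removes one point, and Section 4 finishes the proof.

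## 1. Preliminaries

In Sections 1–3, $M$ is generic in $\mathbb C^{m+n}$.

**Wedges.** Fix a $C^{2,\alpha}$ real subbundle of $M\times\mathbb C^{m+n}$ complementary to $TM$. By $(q,v)\mapsto q+v$, identify a fiberwise convex neighborhood of its zero section with a neighborhood of $M$. Let $\pi$ be the projection to $M$.

A *wedge over* an open set $U\subset M$ is an open subset $\mathcal W$ of this neighborhood such that:

- $\pi(\mathcal W)=U$;
- $\mathcal W$ is stable under $v\mapsto\lambda v$ for $0<\lambda\le1$;
- the cone $\Gamma_q(\mathcal W)=\mathbb R_{>0}\mathcal W_q$ generated by each fiber is convex.

Small multiples of any compact subset of this bundle of cones lie in $\mathcal W$. Hence the fibers are connected, and $\mathcal W$ is connected if $U$ is.

A *section of $\mathcal W$* is a $C^{2,\alpha}$ section $\sigma$ over $M$ with $\sigma(q)\in\mathcal W_q$ on $U$ and $\sigma=0$ off $U$. Partitions of unity give the following.

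**(P)** The bundle of cones has $C^{2,\alpha}$ sections over $U$ with any prescribed value at a given point. For two such sections $\sigma_1,\sigma_2$, there is a function $c:U\to(0,1]$ such that all convex combinations of $c\sigma_1$ and $c\sigma_2$, extended by zero, are sections of $\mathcal W$. Their $C^{2,\alpha}$ norms on a given compact set can be made arbitrarily small.

In particular, a wedge over a connected $U$ is attached to $U$. Conversely, an attached wedge contains a wedge over $U$, made of thin truncated cones about $\eta$.

For the $L^1$ statements we use the following extension theorem, which is also the starting point of [MP1]. It involves no singular set.

**Theorem A** ([Tr], [Tu1], [M1], [J1]; for integrable functions [J2], [P]; see also [MP4]). *Let $U$ be a globally minimal, locally embeddable $C^{2,\alpha}$ CR manifold. Over any generically embedded open part $U'\subset U$ there is a wedge $\mathcal W_0$ such that each CR function $f\in L^1_{loc}(U)$ is the boundary value of some $F\in\mathcal H(\mathcal W_0)$. That is, for every section $\sigma$ of $\mathcal W_0$,*
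$$F(q+\lambda\sigma(q))\to f(q)\quad\text{in }L^1_{loc}(U')\text{ as }\lambda\to0.\tag{1}$$

If boundary values are defined through translates of $M$, then (1) follows, in a narrower wedge, from the sub-mean value inequality on balls of radius comparable to $\lambda$.

**Bishop's equation.** Near $p\in M$ take affine coordinates $\xi=(w,x+iy)\in\mathbb C^m\times\mathbb C^n$ with $p=0$ and $T_0M=\{x=0\}$. Use $(w,y)$ as coordinates on $M$. Choose a linear fiber coordinate $\rho\in\mathbb R^n$ on the bundle with $d\rho(0)=dx$. After a dilation, $(\pi,\rho)$ is within $\varepsilon$ of its linear part in $C^{2,\alpha}$, on as large a ball as needed. We call this an *$\varepsilon$-flat chart*. Norms of sections are $C^{2,\alpha}$ norms over the chart, and constants $C$ are independent of $\varepsilon$.

Fix $0<\beta<\alpha$. A *disc* $A=(W,X+iY)$ is holomorphic in the unit disc $\Delta$ and of class $C^{1,\beta}$ on $\overline\Delta$. Consider the equation
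$$X=h(\zeta,A)+s\quad\text{on }b\Delta,\tag{2}$$
with bounded data $W$, $Y(1)$ and $s\in C^{1,\beta}(b\Delta,\mathbb R^n)$, and with $\|h\|_{C^{2,\alpha}}=O(\varepsilon)$.

The Hilbert transform is bounded on $C^{1,\beta}$, and substitution $(h,A)\mapsto h(\cdot,A)$ is a $C^1$ map into $C^{1,\beta}$. So the contraction principle gives a unique solution, of class $C^1$ in $h$ and the data (cf. [BER, Ch. VI]). The solution and its derivative in the data are within $O(\varepsilon)$ of those of the *flat model* $h=0$. For discs attached to $M$ whose data are smooth in $\zeta$ and in finitely many parameters, the solution is jointly $C^2$ [Tu2].

Let $\omega\subset\mathbb C^{m+n}$ be open. A disc with boundary in $\omega$ is *good* if, for every $f\in\mathcal H(\omega)$, the function $f\circ A|_{b\Delta}$ has a holomorphic extension $f_A$ to $\Delta$. Constant discs are good.

**Lemma 1.1** (continuity principle). *The good discs form an open and closed subset of the discs with boundary in $\omega$. If $A$ is good, $\zeta\in\overline\Delta$ and $f\in\mathcal H(\omega)$, there is a function $f_*$, holomorphic near $A(\zeta)$, with*
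$$f_{\tilde A}(\tilde\zeta)=f_*(\tilde A(\tilde\zeta))\quad\text{for all }(\tilde A,\tilde\zeta)\text{ near }(A,\zeta).$$
*If $|\zeta|=1$, then $f_*=f$.*

*Proof.* Closedness is clear. Let $A$ be good. By Cauchy's inequalities and the maximum principle,
$$G(\zeta,c)=\sum_I(\partial^If)_A(\zeta)\,c^I/I!$$
converges for $\zeta\in\overline\Delta$ and $|c|<\delta$, with $\delta$ independent of $f$. It equals $f(A(\zeta)+c)$ for $|\zeta|=1$. Hence nearby discs are good, with $f_{\tilde A}=G(\cdot,\tilde A-A)$.

The identity $\partial_\zeta G=\sum_j A_j'\,\partial_{c_j}G$ holds on $b\Delta$ by the chain rule, and therefore in $\Delta$. Thus $f_*(\xi)=G(\zeta,\xi-A(\zeta))$ is locally independent of $\zeta$. $\square$

**Lemma 1.2** (general position). *Let $Q$ be a convex open set in a Banach space and $Z$ a compact $j$-dimensional manifold, possibly with corners. Let $\psi:Q\times Z\to M$ be $C^1$, with every $\psi(\cdot,z)$ a submersion. For closed $E\subset M$, consider the open set*
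$$Q_E=\{b\in Q:\psi(b,Z)\cap E=\emptyset\}.$$
*If $H^{d-j}(E)=0$, then $Q_E$ is dense, and of full measure when $\dim Q<\infty$. If $H^{d-j-1}(E)=0$, it is also connected.*

*Proof.* Suppose $\dim Q=k<\infty$. Locally, solve $\psi(b,z)=e$ for $d$ of the coordinates of $b$. This covers $Q\setminus Q_E$ by countably many Lipschitz images of pieces of $E\times\mathbb R^{j+k-d}$, which is $H^k$-null.

In general, let $b_0,b_1\in Q$. By compactness there is a finite-dimensional subspace on which $c\mapsto\psi(b+c,z)$ is a submersion near $0$, for all $(b,z)\in[b_0,b_1]\times Z$. Apply the finite-dimensional case to this map. For $b_0=b_1$ it gives density. If $H^{d-j-1}(E)=0$, it shows that arbitrarily small translates of $[b_0,b_1]$ lie in $Q_E$, which gives connectedness. $\square$

## 2. Metrically thin singularities

**Proposition 2.1.** *Let $E\subset\Phi\subset M$ be closed, with $H^{d-2}(E)=0$ and $H^{d-1}(\Phi)=0$. Let $\mathcal W_0\subset\mathcal W$ be wedges over $M\setminus\Phi$ and $M\setminus E$ respectively. Suppose that $f\in L^1_{loc}(M)$ is, on $M\setminus\Phi$, the boundary value from $\mathcal W_0$ of some $F\in\mathcal H(\mathcal W)$. Then $f$ is CR on $M$.*

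*Proof.* Work in a flat chart at any point, and fix a unit vector $e\in\mathbb C^m$. For small $\sigma$, $|q|<1$ and $0\le r\le1$, let $A=A^\sigma_{q,r}$ solve
$$\rho(A)=\sigma(\pi A)\ \text{ on }b\Delta,\qquad A(1)=q+\sigma(q),\qquad W=W(1)+r(\zeta-1)e .$$
This disc is constant for $r=0$. The maps $q\mapsto\pi A^\sigma_{q,r}(\zeta)$ are $C^1$-close to the identity.

Fix $r$. By Lemma 1.2, the following two conditions hold for $q$ in an open set of full measure:
$$A^0_{q,r'}(b\Delta)\cap E=\emptyset\ \ (0\le r'\le r),\qquad A^0_{q,r}(b\Delta)\cap\Phi=\emptyset .$$
Let $K$ be a compact subset of that set, and let $\sigma,\sigma_0$ be sections of $\mathcal W,\mathcal W_0$. For $q\in K$ and small $\lambda>0$, follow the discs $A^{\lambda\sigma}_{q,r'}$ from $r'=0$ to $r'=r$. Then move $\lambda\sigma$ linearly to $\lambda\sigma_0$. All these boundaries lie in $\mathcal W$, by the two conditions and the convexity of the cones. Lemma 1.1 gives
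$$\int_{b\Delta}F\big(A^{\lambda\sigma_0}_{q,r}(\zeta)\big)\,d\zeta=0 .$$

As $\lambda\to0$, the diffeomorphisms $q\mapsto\pi A^{\lambda\sigma_0}_{q,r}(\zeta)$ converge in $C^1$, uniformly in $\zeta$. They send $K$ into a fixed compact subset of $M\setminus\Phi$. By (1), the integrands converge in $L^1(K\times b\Delta)$. Thus, for every $r$,
$$\int_{b\Delta}f\big(A^0_{q,r}(\zeta)\big)\,d\zeta=0\quad\text{for almost every }q.\tag{3}$$

We differentiate (3) at $r=0$ as a distribution in $q$. This is legitimate because the diffeomorphisms $q\mapsto A^0_{q,r}(\zeta)$ are jointly $C^2$, so a change of variables puts the derivative on the test density.

The disc $\dot A=\partial_rA^0_{q,r}|_{r=0}$ vanishes at $1$ and has boundary in $T_qM$. The holomorphic function $\partial\rho_q(\dot A)$ therefore has zero real part and vanishes identically. So $\dot A$ takes values in $T^c_qM$, and as a vector field
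$$\dot A(\zeta)=(\zeta-1)L+(\bar\zeta-1)\bar L,$$
where $L$ is the section of $T^{1,0}M$ with $Lw=e$. Integration against $d\zeta$ leaves a nonzero multiple of $\bar L$. Hence $\bar Lf=0$, and $e$ was arbitrary. $\square$

**Corollary 2.2.** *If $H^{d-2}(\Phi)=0$ and $M\setminus\Phi$ is globally minimal, then $\Phi$ is $L^1$-removable. This holds for any locally embeddable $M$.*

*Proof.* In each local embedding, apply Theorem A and then Proposition 2.1 with $E=\Phi$ and $\mathcal W=\mathcal W_0$. $\square$

This already proves Theorem 2 of [MP1].

## 3. Removal of an exposed point

A point $p$ of a closed set $\Psi\subset M$ is *exposed* if some real $C^2$ function $u$ near $p$ satisfies $u(p)=0$, $u\le0$ on $\Psi$, and $du|_{T^c_pM}\ne0$. Below, $N$ is a $C^2$ submanifold of codimension two.

**Proposition 3.1.** *Let $p$ be an exposed point of $\Psi$. Assume one of the following:*

(i) *$H^{d-2}(\Psi)=0$;*

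(ii) *$\Psi\subset N$, and $p$ is a limit of points of $N\setminus\Psi$;*

(iii) *$\Psi=N$, and $N$ is generic at $p$.*

*Then every wedge $\mathcal W$ over $M\setminus\Psi$ is contained in a wedge over $(M\setminus\Psi)\cup V$, for some neighborhood $V$ of $p$, to which all of $\mathcal H(\mathcal W)$ extends.*

*Proof. Step one: the discs.* Choose $w_1$ with $\operatorname{Re}dw_1=du$ on $T_pM$. After dilating enough, we have an $\varepsilon$-flat chart in which
$$\Psi\subset\{\operatorname{Re}w_1\le\varepsilon|\xi|^2\}.\tag{4}$$
The compact set $K=\{q\in M:|q|\le3,\ \operatorname{Re}w_1\ge\frac12\}$ misses $\Psi$. Let $\omega\subset\mathcal W$ be the open set swept out over $M\setminus\Psi$ by the sections of $\mathcal W$ of norm $<\varepsilon$. Fix one such section $\sigma_0$.

For $0<\delta<\varepsilon$, to be decreased later, let $\Sigma$ be the set of sections $\sigma$ of $\mathcal W$ with
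$$\|\sigma\|<\delta,\qquad\sigma(q)\in(0,1]\,\sigma_0(q)\ \text{ for }q\in K .$$
By (P), the values of these sections at any $q\notin K\cup\Psi$ generate $\Gamma_q(\mathcal W)$. Also $\Sigma$ is connected: join $\sigma$ to $\sigma'$ by the polygon with vertices $\sigma,c\sigma,c\sigma',\sigma'$.

Let $\gamma$ be the closed right half of $b\Delta$. Fix, independently of $\varepsilon$, a smooth $\chi:b\Delta\to[0,1]$ which vanishes on $\gamma$ but not identically. We use small parameters $a=(q,v,b)$, with $q\in M$, $v\in\mathbb R^n$ and $b=(W^*,t)$. Here $W^*$ is a disc in $\mathbb C^m$ vanishing at $1$, and $t\in C^{1,\beta}(b\Delta,\mathbb R^n)$. For small $\sigma$, define $A=A^\sigma_a$ by
$$\begin{gathered}A(1)=q+\sigma(q),\qquad W=W(1)+(1-\zeta)e_1+W^*,\\ \rho(A)=(1-\chi)\,\sigma(\pi A)+\chi\,\big(\sigma_0(\pi A)+v+t\big)\quad\text{on }b\Delta,\end{gathered}\tag{5}$$
where $e_1=(1,0,\dots,0)$. This is an equation of type (2), with $s=\chi(v+t)$.

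Let $\sigma\in\Sigma$. Off $\gamma$ we have $\pi A\in K$, and the right side of (5) has the form $\lambda(\sigma_0+v')$ with $0<\lambda\le1$ and $|v'|\le|v+t|$. So this part of the boundary lies in $\omega$ for all small $a$, independently of $\sigma$. On $\gamma$, the disc lies in the graph of $\sigma$. Hence $A(b\Delta)\subset\omega$ as soon as $\pi A(\gamma)\cap\Psi=\emptyset$. We then call $a$, or $A$, *clear*.

In the flat model, a change $\dot v$ of $v$ changes $\partial_rX(1)=\partial_\theta Y(1)$ by $-\kappa\dot v$, where $\zeta=re^{i\theta}$. Here $\kappa>0$, by Hopf's lemma for the harmonic extension of $\chi$.

Take a base parameter $a_0=(0,v_0,b_0)$, where $b_0=((1-\zeta)e^*,0)$, with $v_0$ and $e^*\in\{0\}\times\mathbb C^{m-1}$ small. The disc $A^0_{a_0}$ satisfies $\operatorname{Re}W_1=\frac12|1-\zeta|^2$ and $|A|\le C|1-\zeta|$ on $b\Delta$. By (4), it meets $\Psi$ on $\gamma$ only at $\zeta=1$. From now on $a$ ranges over a small convex neighborhood $\mathcal A$ of $a_0$.

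In cases (ii) and (iii) we choose $a_0$ and $\mathcal A$ more carefully. Since $\kappa\neq0$, the velocity $\partial_\theta A^0_{a_0}(1)$ fills an open piece of the affine space $\{w_1=-i\}\subset T_0M$ as $(v_0,e^*)$ varies. The linear space $T_0N$ has the same dimension $d-2$, so it cannot contain this piece. Choose $a_0$ with velocity outside $T_0N$.

Write $N=\{g_1=g_2=0\}$, with $dg_1\wedge dg_2\neq0$ and $dg_1$ nonzero on that velocity. For $(\sigma,a)$ near $(0,a_0)$, the function $g_1(\pi A)$ has exactly one zero $\zeta(a)$ on a fixed small arc about $1$. On the rest of $\gamma$, $\pi A$ avoids $\Psi$. Put
$$k(a)=g_2\big(\pi A(\zeta(a))\big),\qquad S=\{a\in\mathcal A:k(a)=0\}.$$
Every $a\notin S$ is clear. Since $\partial_qk\ne0$, we may take for $\mathcal A$ an arbitrarily small box in which, for all small $\sigma$, the set $S$ is a connected graph with two connected sides.

*Step two: the discs fill a wedge.* For small $\tau>0$ put
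$$\Theta=\Big(\pi A(1-\tau),\ \tfrac1\tau(\rho-\sigma\circ\pi)\big(A(1-\tau)\big)\Big).$$
The second entry is the mean of $-\partial_r[(\rho-\sigma\circ\pi)\circ A]$ over $[1-\tau,1]$. Hence $\Theta$ and $\partial_a\Theta$ are continuous in $(\sigma,a,\tau)$ up to $\tau=0$. At $\tau=0$ the first entry is $q$, and the $v$-derivative of the second is $\kappa\,\mathrm{Id}+O(\varepsilon)$. So $\partial_{(q,v)}\Theta$ is invertible on $\mathcal A\times[0,\tau_0)$ if $\mathcal A$, $\tau_0$ and $\delta$ are small.

Apply the inverse function theorem with parameters, decreasing $\tau_0$ and $\delta$. We get balls $V\ni p$ in $M\setminus K$, $B\subset\mathbb R^n$ and $Q\ni b_0$ with this property: for all $\sigma\in\Sigma$, $b\in Q$ and $\tau<\tau_0$, the map $(q,v)\mapsto\Theta$ takes a neighborhood of $(0,v_0)$ diffeomorphically onto $V\times B$.

Thus $(\xi,\tau,b)$, where $\xi=A(1-\tau)$, are coordinates on an open set $P_\sigma\subset\mathcal A\times(0,\tau_0)$. They range over
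$$\pi\xi\in V,\qquad\rho(\xi)-\sigma(\pi\xi)\in\tau B,\qquad 0<\tau<\tau_0,\qquad b\in Q .$$
With the convex truncated cone $\mathcal C=(0,\tau_0)B$, the point $\xi$ ranges over
$$\mathcal W_\sigma=\{\xi:\pi\xi\in V,\ \rho(\xi)-\sigma(\pi\xi)\in\mathcal C\}.$$
The fibers of $P_\sigma\to\mathcal W_\sigma$ are convex in $(\tau,b)$.

*Step three: moving the boundary with an interior point fixed.* A *variation* of $A$ is a directional derivative of $a\mapsto A^\sigma_a$.

**Lemma 3.2.** *For $a\in\mathcal A$, $\zeta_0\in\Delta$ and $\zeta_1\in\gamma$, there are variations with $\dot A(\zeta_0)=0$ and with $d\pi\,\dot A(\zeta_1)$ arbitrarily prescribed.*

*Proof.* Let $\ell(\dot A)=\dot X-h_A(\zeta,A)\dot A$ be the linearization of (2). It is pointwise real linear, with $C^{1,\beta}$ coefficients. The data $W$, $Y(1)$ and $t$ are free, so the variations are exactly the discs with $\ell(\dot A)\in\chi\,C^{1,\beta}(b\Delta,\mathbb R^n)$.

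Let $\varphi$ be holomorphic in $\Delta$, with $\operatorname{Im}\varphi=\chi$ on $b\Delta$. Then
$$\ell(\varphi\dot A)=(\operatorname{Re}\varphi)\,\ell(\dot A)+\chi\,\ell(i\dot A).$$
Hence the space of variations is stable under multiplication by $\varphi$. It is therefore stable under multiplication by
$$\mu=\big(\varphi-\varphi(\zeta_0)\big)\big(\varphi-\overline{\varphi(\zeta_0)}\big),$$
which is a real polynomial in $\varphi$. We have $\mu(\zeta_0)=0$. Also $\mu(\zeta_1)>0$, because $\varphi(\zeta_1)$ is real and $\operatorname{Im}\varphi(\zeta_0)>0$.

Varying $q$ already gives every value of $d\pi\,\dot A(\zeta_1)$, as in the flat model. Multiply these variations by $\mu/\mu(\zeta_1)$. $\square$

*Step four: extension to $\mathcal W_\sigma$.* Fix $\sigma\in\Sigma$ and $f\in\mathcal H(\omega)$. We claim that all clear discs are good, and that some $F_\sigma\in\mathcal H(\mathcal W_\sigma)$ satisfies
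$$F_\sigma\big(A(1-\tau)\big)=f_A(1-\tau)\quad\text{for }(a,\tau)\in P_\sigma,\ a\text{ clear}.\tag{6}$$

First, there are good clear parameters arbitrarily near $a_0$. Take $a=(q,v_0,b_0)$, where $q+\sigma(q)$ has coordinates $w=\eta e_1$, $y=0$, with $\eta>0$ small. In (5), scale $\chi$ down to $0$. Then multiply $W-W(1)$ by a factor $r$ decreasing from $1$ to $0$. Throughout this deformation,
$$\operatorname{Re}W_1=\eta+\tfrac r2|1-\zeta|^2,\qquad|A|\le C(\eta+r|1-\zeta|)\quad\text{on }b\Delta .$$
By (4) the boundaries miss $\Psi$, so they stay in $\omega$. The last disc is constant, so the first is good.

For good discs write $J(a,\tau)=f_A(1-\tau)$. By Lemma 1.1, $J$ is locally a holomorphic function of $\xi=A(1-\tau)$ alone.

*Case* (i). By Lemma 1.2, the clear parameters form a connected subset of $\mathcal A$, so all are good. By Lemma 3.2, Lemma 1.2 also applies to each fiber of $P_\sigma\to\mathcal W_\sigma$. The clear part of each fiber is therefore nonempty and connected. So $J$ is constant on it, and this defines $F_\sigma$.

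*Case* (ii). For $q\in N\setminus\Psi$ near $p$, the parameter $(q,v_0,b_0)$ lies in $S$ and is clear. It joins the two sides of $S$. Again the clear parameters form a connected set, and all are good.

By Step two and Lemma 3.2, the map $(\xi,k)$ is a submersion on $\mathcal A\times(0,\tau_0)$. Near a point of $S\times(0,\tau_0)$, complete it to coordinates on a box. On the two half-boxes $\pm k>0$ we have $J=G_\pm(\xi)$, with $G_+$ and $G_-$ holomorphic on the *same* ball.

By the identity theorem, the condition $G_+\equiv G_-$ is open and closed on the connected set $S\times(0,\tau_0)$. It holds at clear points, hence everywhere. Thus $J$ extends across $S\times(0,\tau_0)$, still locally as a holomorphic function of $\xi$. It is constant on the convex fibers of $P_\sigma$, and this defines $F_\sigma$.

*Case* (iii). Let the ball $\{|\xi|<R\}$ contain all our discs. It suffices to find entire functions $E_j\to f$ locally uniformly on $\omega\cap\{|\xi|<R\}$. Then clear discs are good and $J=\lim E_j(\xi)$. So $G_+=G_-$, and we finish as in case (ii).

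We use the construction of [BT]. Since $N$ is generic at $p$, there are complex linear coordinates with $\mathbb R^{m+n}\subset T_0N$. Complete $g_1,g_2$ to a submersion $g:M\to\mathbb R^m$ near $0$ with $\ker dg(0)=\mathbb R^{m+n}$. A *sheet* is the part of a section of $\mathcal W$ of norm $<\varepsilon$ lying over a level set $\{g=c\}$, where $(c_1,c_2)\ne0$ and $|c|<CR$.

The sheets lie in $\omega$ and cover $\omega\cap\{|\xi|<R\}$. Any two are joined by a path of sheets, by (P) and because the set of these $c$ is connected. For small $\varepsilon$ they are graphs over a large ball of $\mathbb R^{m+n}$, of slope at most $\frac12$ and height $O(R)$.

Take a cutoff $\psi$ equal to $1$ on a ball much larger than $R$. For a sheet $\Lambda$, put
$$E_j^\Lambda(\xi)=\kappa_j\int_\Lambda e^{-j\sum_l(\xi_l-\xi_l')^2}\,\psi(\operatorname{Re}\xi')\,f(\xi')\,d\xi'_1\wedge\dots\wedge d\xi'_{m+n},$$
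where $\kappa_j$ normalizes the real Gaussian. On $C^1$ graphs of slope at most $\frac12$ this kernel is an approximate identity [BT]. Hence $E_j^\Lambda\to f$ on $\Lambda\cap\{|\xi|<R\}$.

By Stokes' theorem along a path of sheets, $E_j^\Lambda-E_j^{\Lambda'}$ is an integral over points where $d\psi\ne0$. There $\operatorname{Re}\sum_l(\xi_l-\xi'_l)^2\ge1$ for $|\xi|<R$, so the difference tends to $0$. Both limits are uniform for compact families of sheets and paths. Thus $E_j=E_j^\Lambda$ works, for any fixed $\Lambda$.

*Step five: gluing.* Now let $f\in\mathcal H(\mathcal W)$, and fix $c_0\in\mathcal C$. For small $\delta$, every $\mathcal W_\sigma$ contains the graph $\{\rho=c_0\}$ over $V$. Their fibers are convex, so the intersection of any two is connected.

Apply Lemma 1.1 at one clear disc. By (6), for $\sigma'$ near $\sigma$ the functions $F_{\sigma'}$ and $F_\sigma$ agree on an open set, hence near that graph. Since $\Sigma$ is connected, all $F_\sigma$ have the same germ along the graph. They therefore glue to a function $F$ on $\mathcal W'=\bigcup_{\sigma\in\Sigma}\mathcal W_\sigma$.

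The set $\mathcal W'$ is a wedge over $V$, independent of $f$. Its cone at $q\in\Psi$ is $\mathbb R_{>0}B$. At $q\notin\Psi$ its cone is $\Gamma_q(\mathcal W)+\mathbb R_{>0}B$, which contains the open cone $\Gamma_q(\mathcal W)$. Hence $\mathcal W\cup\mathcal W'$ is a wedge. Likewise $\mathcal W\cap\mathcal W'$ is a wedge over $V\setminus\Psi$, and it is connected because $H^{d-1}(\Psi)=0$.

Finally take a clear $a$ near $a_0$ and let $\tau\to0$ in (6). The last assertion of Lemma 1.1 gives $F=f$ on an open part of $\mathcal W\cap\mathcal W'$, hence on all of it. So $f$ extends to $\mathcal W\cup\mathcal W'$. $\square$

## 4. Proof of the Theorem

We use Bony's theorem [Bo] in the following form. *Let $L$ be a real $C^1$ vector field and $\Psi$ a closed set. Suppose that $Lu(p)=0$ whenever $u$ is $C^2$ and $u|_\Psi$ has a local maximum at $p$. Then the flow of $L$ preserves $\Psi$.*

**Lemma 4.1.** *Let $M$ be globally minimal, and let $\Phi$ satisfy* (i), (ii) *or* (iii) *of the Theorem. Then every nonempty closed $\Psi\subset\Phi$ has a point satisfying the hypotheses of Proposition 3.1.*

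*Proof.* In case (i), if $\Psi$ had no exposed point, Bony's theorem would make it a union of CR orbits. This contradicts global minimality.

Now let $\Psi\subset N$. Any $p\in\Psi$ with $T_p^cM\not\subset T_pN$ is exposed, by a function vanishing on $N$. This applies at a generic point of $N$, and settles the case $\Psi=N$.

If $\Psi\ne N$, the boundary $b\Psi$ of $\Psi$ in $N$ is nonempty. Suppose that none of its points is exposed. Then $T^cM\subset TN$ along $b\Psi$. Let $L$ be a local $C^1$ section of $T^cM$, and let $L'$ be a $C^1$ projection of $L|_N$ to $TN$. Thus $L'=L$ on $b\Psi$.

The field $L'$ satisfies Bony's hypothesis for $\Psi\subset N$. This is trivial at interior points of $\Psi$, and holds at the others because they are not exposed. So the flow of $L'$ preserves $\Psi$, hence also $b\Psi$, where it is the flow of $L$. Then $b\Psi$ is a union of CR orbits, again a contradiction. $\square$

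*$\mathcal W$-removability.* Inside the given attached wedge, take a wedge $\mathcal W_0$ over $M\setminus\Phi$. Consider the wedges $\mathcal W\supset\mathcal W_0$, over open subsets of $M$, to which all of $\mathcal H(\mathcal W_0)$ extends. The extensions are unique, because fibers are connected and $M\setminus\Phi$ is dense. So the union of a chain of such wedges is again one, and Zorn's lemma gives a maximal one.

This maximal wedge lies over $M\setminus\Psi$ for some closed $\Psi\subset\Phi$. Lemma 4.1 and Proposition 3.1 force $\Psi=\emptyset$. It is therefore a wedge attached to $M$.

*$L^1$-removability.* Case (i) is Corollary 2.2. In the other cases, let $f\in L^1_{loc}(M)$ be CR off $\Phi$. In the largest open set where $f$ is CR, let $U$ be the CR orbit containing $M\setminus\Phi$. An orbit with an interior point is open, so $U$ is open and globally minimal.

Suppose that $\Psi=M\setminus U$ is nonempty. Choose $p\in\Psi$ by Lemma 4.1, and embed a neighborhood of $p$. Theorem A extends $f$ to a wedge over the part of $U$ in this neighborhood. Proposition 3.1 enlarges that wedge so that it lies over a full neighborhood $V$ of $p$. Proposition 2.1, applied on $V$ with $E=\emptyset$, shows that $f$ is CR on $V$.

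Since $p$ is exposed, some integral curve of $T^cM$ starting at $p$ enters $U$ immediately. Hence $p\in U$, a contradiction. So $U=M$, and $f$ is CR on $M$. $\square$
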